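\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\om}{\omega}
\newcommand{\C}{\mathcal{C}}
\newcommand{\diffd}{\mathbb{D}^\ast}
\newcommand{\bfP}{\mathbf{\Pi}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\lew}{\leq_{\mathsf{W}}}
\newcommand{\ltw}{<_{\mathsf{W}}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\fr}{{}^{\frown}}

\title[A short proof of the Kechris-Martin theorem]{A short proof of the Kechris-Martin theorem on the Wadge rank $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kechris and Martin, the axiom of determinacy implies that the Wadge degrees strictly below the $\om$-th level of the decreasing difference hierarchy of coanalytic sets have order type $\om_2$.
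We give a short proof.
A set of this kind has a Borel approximation at each countable stage, and we show that a reduction between two such sets is also a reduction between their approximations at club many stages.
A Borel form of this observation embeds the degrees into the ultrapower of $\om_1$ by the club filter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

This article concerns the place of the differences of coanalytic sets in the Wadge hierarchy.
The difference of a decreasing sequence $(P_n)_{n<\om}$ of subsets of $\om^\om$ is
\[\diffd_{n<\om}P_n=(P_0\setminus P_1)\cup(P_2\setminus P_3)\cup\cdots.\]
The sets obtained in this way from coanalytic $P_n$ form the class $D^\ast_\om(\bfP^1_1)$.
We write $\Delta$ for its ambiguous class $\Delta(D^\ast_\om(\bfP^1_1))$, so $A\in\Delta$ means that both $A$ and its complement $\neg A$ lie in $D^\ast_\om(\bfP^1_1)$.

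\begin{theorem}[Kechris-Martin; see Steel \cite{St81}]\label{thm:main}
Assume the axiom of determinacy $\mathsf{AD}$.
Then the Wadge degrees of the sets in $\Delta$ have order type $\om_2$.
The same is true if only nonselfdual degrees are counted.
\end{theorem}

The lower bound comes from a Solovay game, as in Steel \cite[Theorem 1.2]{St81} and Fournier \cite[Proposition 5.10]{Fo}.
The difficult half is the upper bound.
Martin's argument for it, which is reported to pass from Wadge games to games on ordinals, is unpublished, and the only written proof we know of is due to Kihara \cite[Section 4]{Ki22}.
Kihara shows that $D^\ast_\om(\bfP^1_1)$ is a minimal pointclass with a closure property for coproducts indexed by well-orders, using a recursion theorem and Becker's uniformity theorem \cite{Be84}.
He then bounds the cofinalities of smaller pointclasses in the Borel-Wadge hierarchy, returns to Wadge degrees with the help of results of Andretta and Martin \cite{AM03}, and concludes by the regularity of $\om_2$.

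Our proof of the upper bound needs none of these steps.
Think of $A\in\Delta$ as the limit of a guessing process of length $\om_1$ with finitely many mind-changes, as in \cite{Ki22}.
The guess at a countable stage $\alpha$ is a Borel set $A_\alpha$.
The argument then runs as follows.
\begin{itemize}
\item[(1)] If $f$ and $g$ are contractions and $f^{-1}[A]=g^{-1}[A]$, then $f^{-1}[A_\alpha]=g^{-1}[A_\alpha]$ for club many $\alpha$, and this is certified by a \emph{Borel} condition on $(f,g)$.
The same goes for complements.
\item[(2)] The strict reductions certified at stage $\alpha$ form an analytic well-founded relation, so each $f$ has a \emph{countable} rank $\rho_\alpha(f)$ in it.
\item[(3)] The functions $\alpha\mapsto\rho_\alpha(f)$ therefore embed the degrees below $A$ into a proper initial segment of $\om_1^{\om_1}/\mathrm{club}$.
Such a segment has at most $\aleph_1$ elements.
\end{itemize}

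The contribution of this article is this route to the upper bound (Section \ref{sec:upper}).
Its tools are classical.
The trees used in (1) are variants of the trees of Shoenfield and Kunen, and estimating Wadge ranks by the length of a definable relation is an old device; compare \cite{Ke81}.
Section \ref{sec:classical} contains known lemmas, whose proofs we include to keep the argument self-contained.
For the lower bound we follow Steel's game.

\subsection{Preliminaries}

We work in $\mathsf{ZF}+\mathsf{AD}$.
In particular, countable choice for sets of reals holds, and $\om_1$ is regular.
Our reference for descriptive set theory is Kechris \cite{Ke95}.

For $B,C\subseteq\om^\om$, we write $B\lew C$ if $B$ is a continuous preimage of $C$, and $B\ltw C$ if moreover $C\not\lew B$.
A set $B$ is \emph{nonselfdual} if $\neg B\not\lew B$.
The \emph{degree} of $B$ consists of the sets Wadge equivalent to $B$ or to $\neg B$.
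Put $\neg^0B=B$ and $\neg^1B=\neg B$.
All congruences are modulo $2$.
We regard the set $\WO$ of well-orders of $\om$ as a subset of $2^\om\subseteq\om^\om$, and $|w|$ is the order type of $w\in\WO$.

For a tree $T$ on a countable set, $|T|$ is the rank of its root, where $|\emptyset|=0$, and $|T|=\infty$ if $T$ has an infinite branch.
For $\alpha<\om_1$, the condition $|T|<\alpha$ is Borel in $T$.
If $T$ is well-founded, every ordinal below $|T|$ is the rank of a node.
The tree $S\otimes T$ of all pairs of nodes of equal length has rank $\min\{|S|,|T|\}$.
For a tree $T$ on $\om\times X$ and $x\in\om^\om$, put $T(x)=\{t:(x\upto\mathrm{lh}(t),t)\in T\}$, and note that $|T(x)|\leq|T|$.
A set is coanalytic if and only if it has the form $\{x:|T(x)|<\infty\}$ for a tree $T$ on $\om\times\om$.

Beyond such basic material, we quote two results.

\begin{fact}[Boundedness; see {\cite[Section 31]{Ke95}}]\label{fact:bound}
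An analytic relation on a Polish space with no infinite descending sequence has a rank function whose range is a countable ordinal.
The order types of the members of an analytic subset of $\WO$ are bounded below $\om_1$.
\end{fact}

\begin{fact}[Solovay; see {\cite[Sections 2 and 4]{Ch20}}]\label{fact:club}
The club filter on $\om_1$ is a countably complete ultrafilter.
It is normal, that is, a function which is regressive on a club is constant on a club.
\end{fact}

For $F\colon\om_1\to\om_1$, let $[F]$ be its class modulo the club filter.
These classes are linearly ordered by letting $[G]<[F]$ when $G(\alpha)<F(\alpha)$ on a club.

\section{Contractions and Solovay games}\label{sec:classical}

\subsection{Contractions}

A map $u\colon\om^\om\to\om^\om$ is a \emph{contraction} if, for every $k$, the string $u(x)\upto(k+1)$ depends only on $x\upto k$.
For $s\in\om^k$, let $u(s)$ be the common value of $u(x)\upto k$ for $x\supset s$.
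This identifies the set $\C$ of contractions with a closed subset of $(\om^{<\om})^{\om^{<\om}}$.
Thus $\C$ is a Polish space, on which composition is continuous.
Write $B\lhd C$ if both $B$ and $\neg B$ are preimages of $C$ under contractions.

\begin{lemma}[Wadge, Martin-Monk; see {\cite[Section 21.E]{Ke95}}]\label{lem:wadge}
\leavevmode
\begin{enumerate}
\item The relation $\ltw$ linearly orders the degrees, and $B\ltw C$ implies $B\lhd C$.
\item There is no infinite sequence $B_0\rhd B_1\rhd\cdots$ of Borel sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let Players I and II build $x$ and $y$, and let II win if $x\in C\Leftrightarrow y\in B$.
By determinacy, either $C\lew B$, or $\neg B=u^{-1}[C]$ for some $u\in\C$.
This gives linearity.
If $B\ltw C$, then also $C\not\lew\neg B$, since $B\lew C\lew\neg B$ would give $C\lew\neg B\lew B$.
So the second alternative holds for both $B$ and $\neg B$.

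(2) Otherwise, choose $u_k^0,u_k^1\in\C$ with $(u^i_k)^{-1}[B_k]=\neg^iB_{k+1}$.
For $z\in 2^\om$, the limit
\[x_k(z)=\lim_{l\to\infty}u_k^{z(k)}\circ\dots\circ u_l^{z(l)}(0^\om)\]
exists, is continuous in $z$, and does not depend on $z\upto k$.
Since $x_k(z)=u_k^{z(k)}(x_{k+1}(z))$, flipping any one bit of $z$ exchanges the Borel set $\{z:x_0(z)\in B_0\}$ with its complement.
One of these two sets is comeager in some basic open set $[s]$.
Flipping bit $\mathrm{lh}(s)$ shows that the other is as well, a contradiction.
\end{proof}

\subsection{Solovay games}

The following game will serve for both bounds.

\begin{lemma}[Solovay]\label{lem:game}
Let $(Z_\xi)_{\xi<\om_1}$ be a decreasing sequence of nonempty subsets of $\om^\om$.
Then there is a continuous $\tau\colon\om^\om\to\om^\om$ with $\tau(w)\in Z_{|w|}$ for all $w\in\WO$.
\end{lemma}

\begin{proof}
Let Players I and II build $w$ and $z$, and let II win if $w\notin\WO$ or $z\in Z_{|w|}$.
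The outputs of a winning strategy for I would form an analytic subset of $\WO$, with order types below some $\xi<\om_1$, and II would defeat it by playing an element of $Z_\xi$.
So II has a winning strategy $\tau$.
\end{proof}

\begin{lemma}[Solovay, Kunen; see {\cite[Section 5]{Ch20}}]\label{lem:kunen}
For any $F\colon\om_1\to\om_1$, the classes below $[F]$ are well-ordered in type less than $\om_2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:game} to $Z_\xi=\{z\in\WO:|z|\geq\sup_{\eta\leq\xi}F(\eta)\}$ to get $\tau$.
Let $\om\leq\alpha<\om_1$.
An injection $h\colon\om\to\alpha$ pulls the order of $\alpha$ back to some $w_h\in\WO$.
Let $<_h$ be the strict well-order given by $\tau(w_h)$, which depends continuously on $h$.
Consider the tree
\[K_\alpha=\{(h\upto\mathrm{lh}(t),t):h\colon\om\to\alpha\text{ is injective and }t\in\om^{<\om}\text{ is $<_h$-decreasing}\}.\]
If $(h,y)$ were an infinite branch, then $h$ would be injective and, by continuity, $y$ would be $<_h$-decreasing.
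So $K_\alpha$ is well-founded.
Taking $h$ to be a bijection, we see that $|K_\alpha|\geq F(\alpha)$.

For $\sigma\in(\om_1\times\om)^{<\om}$, let $r_\sigma(\alpha)$ be the rank of $\sigma$ in $K_\alpha$, or $0$ if this is undefined.
Suppose $[G]<[F]$.
For club many $\alpha$, some node of $K_\alpha$ has rank $G(\alpha)$; take the first one in a fixed well-order of $(\om_1\times\om)^{<\om}$.
Its finitely many entries are below $\alpha$, so by Fact \ref{fact:club} it is the same node $\sigma$ on a club.
Hence $[G]=[r_\sigma]$.
Thus the classes below $[F]$ form a well-orderable set of size at most $\aleph_1$.
By countable completeness, there is no infinite descending sequence of classes $[r_\sigma]$.
\end{proof}

\section{The order type of the ambiguous class}

\subsection{Finite mind-changes}

A \emph{presentation} of a set $A$ is a sequence $(P_n)_{n<\om}$ of coanalytic sets with empty intersection such that
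\[x\in A\iff\min\{n:x\notin P_n\}\text{ is odd}.\]
Informally, we begin with the guess ``$x\notin A$'' and reverse it as we learn successively that $x\in P_0$, that $x\in P_1$, and so on.

\begin{obs}[cf.~Kihara {\cite[Proposition 4.1]{Ki22}}]\label{obs:pres}
A set belongs to $\Delta$ if and only if it has a presentation.
\end{obs}

\begin{proof}
Let $A=\diffd_nQ_n$ and $\neg A=\diffd_nR_n$.
Given $x$, put $q=\min\{n:x\notin Q_n\}$ and $r=\min\{n:x\notin R_n\}$, where $\min\emptyset=\infty$.
At least one of $q$ and $r+1$ is finite, and each finite one is odd exactly when $x\in A$.
So $P_0=Q_0$ and $P_{n+1}=Q_{n+1}\cap R_n$ give a presentation.
Conversely, a presentation can be made decreasing by taking finite intersections.
Then $A$ is the difference of $(P_0,P_1,\dots)$, and $\neg A$ is that of $(\om^\om,P_0,P_1,\dots)$.
\end{proof}

\subsection{Lower bound}

We join $\om_1$ many sets by a Solovay game, following Steel \cite{St81}, and then diagonalize.

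\begin{prop}\label{prop:lower}
For any sequence $(d_\xi)_{\xi<\om_1}$ of degrees of sets in $\Delta$, some nonselfdual set in $\Delta$ lies strictly above every $d_\xi$.
\end{prop}

\begin{proof}
Using a universal coanalytic set, list all sequences of coanalytic sets as $(P^c_n)_{n<\om}$ for $c\in\om^\om$, so that ``$x\in P^c_n$'' is coanalytic in $(c,x)$.
Let $Z_\xi$ be the set of $c$ such that $(P^c_n)_n$ presents a set to which every member of $\bigcup_{\eta\leq\xi}d_\eta$ is Wadge reducible.
To see that $Z_\xi\neq\emptyset$, choose codes of presentations for a complementary pair of sets from each $d_\eta$ with $\eta\leq\xi$, and enumerate them as $(c_k)_{k<\om}$.
Then the sets $\{k\fr x:k<\om,\ x\in P_n^{c_k}\}$ present the join of all the chosen sets.

Take $\tau$ from Lemma \ref{lem:game}.
The sets
\[P_n=\{w\oplus x:w\in\WO\text{ and }x\in P_n^{\tau(w)}\}\]
present a set $B$ to which every member of every $d_\xi$ is reducible.

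Let $\varphi^z_e$ denote the partial function computed by program $e$ with oracle $z$, and put $J(z)=\varphi^z_{z(0)}$ whenever this is total.
As $J$ is continuous on a $G_\delta$ domain, the sets $J^{-1}[P_n]$ present $D=J^{-1}[B]$.
For a suitable $e$ we have $J(e\fr x)=x$ for all $x$, so $B\lew D$.

Next, let $\theta\colon\om^\om\to\om^\om$ be continuous, say computable from $p$.
Let $e$ be a program which, on any oracle $j\fr p$, simulates $\varphi^y_{y(0)}$ for $y=\theta(j\fr p)$.
For $z=e\fr p$, the values $J(z)$ and $J(\theta(z))$ are equal or both undefined, so $z\in D\Leftrightarrow\theta(z)\in D$.
Hence $D$ is nonselfdual.
Finally, if $D\lew E\in d_\xi$, then $\neg D\lew\neg E\lew D$, which is impossible.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

Fix $A\in\Delta$, a presentation $(P_n)_n$ of $A$, and trees $T_n$ with $P_n=\{x:|T_n(x)|<\infty\}$.
From now on, $\alpha$ ranges over countable limit ordinals.
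We count the mind-changes made in total, and those made before stage $\alpha$:
\[N(x)=\min\{n:|T_n(x)|=\infty\},\qquad N_\alpha(x)=\min\{n:|T_n(x)|\geq\alpha\}.\]
Then $A=\{x:N(x)\text{ is odd}\}$, and its approximation $A_\alpha=\{x:N_\alpha(x)\text{ is odd}\}$ is Borel.

We first build a tree which searches for evidence that $N(x)=n$, using ordinals below $\beta$.
If ``$N(x)=n$'' looks true at stage $\alpha$, then this tree has rank at least $\alpha$.

\begin{lemma}\label{lem:trees}
There are trees $S_{n,\beta}$ on $\om\times(\beta\times\om)$, for $n<\om$ and $\beta<\om_1$, such that for all $x$ and $\alpha$:
\begin{enumerate}
\item If $|S_{n,\beta}(x)|=\infty$, then $N(x)=n$.
\item If $N_\alpha(x)=n$, then $|S_{n,\beta}(x)|\geq\alpha$ for all sufficiently large $\beta<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Through a fixed bijection between $\om$ and $\om\times\om^{<\om}$, regard each $h\in\beta^\om$ as a sequence of maps $h_j\colon\om^{<\om}\to\beta$.
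Let $W$ be the closed set of pairs $(x,h)\in\om^\om\times\beta^\om$ such that $h_j(t)>h_j(t')$ whenever $j<n$ and $t\subsetneq t'\in T_j(x)$.
Put
\[S_{n,\beta}=\{(x\upto k,h\upto k,t):k<\om,\ (x,h)\in W,\ t\in T_n(x)\cap\om^k\}.\]

(1) Let $(h,y)$ be an infinite branch of $S_{n,\beta}(x)$.
Since $W$ is closed, $(x,h)\in W$, so $T_j(x)$ is well-founded for $j<n$.
Moreover, $y$ is an infinite branch of $T_n(x)$.

(2) The finitely many ranks $|T_j(x)|$ with $j<n$ are below $\alpha$.
If a nonzero $\beta<\alpha$ exceeds all of them, the rank functions of these trees give an $h$ with $(x,h)\in W$.
Then $t\mapsto(h\upto\mathrm{lh}(t),t)$ embeds $T_n(x)$ into $S_{n,\beta}(x)$, and $|T_n(x)|\geq\alpha$.
\end{proof}

The next lemma is the heart of the proof.
To certify an equation at stage $\alpha$, we require that the trees searching for a counterexample have rank below $\alpha$.

\begin{lemma}\label{lem:reflect}
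There are Borel relations $\sim^0_\alpha$ and $\sim^1_\alpha$ on $\C$ such that for all $f,g\in\C$ and $i<2$:
\begin{enumerate}
\item If $f^{-1}[A]=\neg^ig^{-1}[A]$, then $f\sim^i_\alpha g$ for club many $\alpha$.
\item If $f\sim^i_\alpha g$, then $f^{-1}[A_\alpha]=\neg^ig^{-1}[A_\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f,g\in\C$, consider the countable trees
\[U_{m,n,\beta}=\{(s,a,b):(f(s),a)\in S_{m,\beta}\text{ and }(g(s),b)\in S_{n,\beta}\},\]
whose sections are $U_{m,n,\beta}(x)=S_{m,\beta}(f(x))\otimes S_{n,\beta}(g(x))$.
Define
\[f\sim^i_\alpha g\iff|U_{m,n,\beta}|<\alpha\text{ whenever }\beta<\alpha\text{ and }m\not\equiv n+i.\]
Each $U_{m,n,\beta}$ depends continuously on $(f,g)$, so this is a countable conjunction of Borel conditions.

(1) Let $m\not\equiv n+i$.
By Lemma \ref{lem:trees} (1), an infinite branch of $U_{m,n,\beta}$ would give an $x$ with $N(f(x))=m$ and $N(g(x))=n$, contrary to the assumption.
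So $|U_{m,n,\beta}|<\om_1$.
The limit ordinals closed under the map $\beta\mapsto\sup\{|U_{m,n,\beta}|:m\not\equiv n+i\}$ form the required club.

(2) Given $x$, put $m=N_\alpha(f(x))$ and $n=N_\alpha(g(x))$.
By Lemma \ref{lem:trees} (2), there is $\beta<\alpha$ with
\[|U_{m,n,\beta}|\geq\min\{|S_{m,\beta}(f(x))|,|S_{n,\beta}(g(x))|\}\geq\alpha.\]
Since $f\sim^i_\alpha g$, it follows that $m\equiv n+i$, as required.
\end{proof}

\begin{prop}\label{prop:upper}
The degrees strictly below $A$ are well-ordered in type less than $\om_2$.
\end{prop}

\begin{proof}
Define an analytic relation on $\C$ by
\[g\prec_\alpha f\iff(\exists u,v\in\C)\ [\,f\circ u\sim^0_\alpha g\text{ and }f\circ v\sim^1_\alpha g\,].\]
By Lemma \ref{lem:reflect} (2), $g\prec_\alpha f$ implies $g^{-1}[A_\alpha]\lhd f^{-1}[A_\alpha]$.
These sets are Borel, so $\prec_\alpha$ has no infinite descending sequence by Lemma \ref{lem:wadge} (2).
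By Fact \ref{fact:bound}, its rank function $\rho_\alpha$ maps $\C$ onto a countable ordinal $F(\alpha)$.
Giving all functions the value $0$ at nonlimit ordinals, we obtain
\[\pi(f):=[\alpha\mapsto\rho_\alpha(f)]<[F]\qquad\text{for all }f\in\C.\]

Suppose that $g^{-1}[A]\ltw f^{-1}[A]$.
By Lemma \ref{lem:wadge} (1), there are $u,v\in\C$ with $(f\circ u)^{-1}[A]=g^{-1}[A]$ and $(f\circ v)^{-1}[A]=\neg g^{-1}[A]$.
By Lemma \ref{lem:reflect} (1), $g\prec_\alpha f$ for club many $\alpha$.
Therefore $\pi(g)<\pi(f)$.

By Lemma \ref{lem:kunen}, the classes below $[F]$ form a well-order of type less than $\om_2$.
Every $B\ltw A$ equals $f^{-1}[A]$ for some $f\in\C$, again by Lemma \ref{lem:wadge} (1).
Hence $d\mapsto\min\{\pi(f):f\in\C,\ f^{-1}[A]\in d\}$ is a strictly increasing map from the degrees below $A$ into this well-order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The degrees of sets in $\Delta$ are linearly ordered, and by Proposition \ref{prop:upper} the predecessors of each one are well-ordered in type less than $\om_2$.
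So these degrees are well-ordered in type at most $\om_2$, and so are the nonselfdual ones among them.
By Proposition \ref{prop:lower}, both collections are nonempty and neither can be listed in a sequence of length $\om_1$.
Thus both have order type $\om_2$.
\end{proof}

The regularity of $\om_2$ was not used.
It follows from Theorem \ref{thm:main} and Proposition \ref{prop:lower}.

\end{document}
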